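\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\numberwithin{equation}{section}

\title{A Linear Excess for Hitting Arithmetic Progressions\\ at the Square-Root Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f(N,k)$ be the least number of integers needed to meet all $k$-term arithmetic progressions in $\{0,\ldots,N-1\}$. We prove that there is an absolute constant $c_0>0$ such that
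\[
 f(n^2,n)\ge(1+c_0)n
\]
for all large $n$. This improves Korsky's bound $n+n^{1-o(1)}$ and settles a question left open in his paper.
\end{abstract}

\section{Introduction}

Call $A\subset\{0,\ldots,N-1\}$ a \emph{hitting set} if no $k$-term arithmetic progression of positive difference in that interval avoids $A$, and let $f(N,k)$ be the size of a smallest hitting set. Equivalently, $f(N,k)=N-r_k(N)$, where $r_k(N)$ is the extremal function in Szemer\'edi's theorem~\cite{Szemeredi}. Cutting the interval into blocks of length $k$ shows that $f(N,k)\ge\lfloor N/k\rfloor$.

Brown and Freedman~\cite{BrownFreedman} showed that this trivial bound has the right order when $k$ is a fixed power of $N$. In the case $N=n^2$, $k=n$, Truss~\cite{Truss} obtained
\[
 n+\tfrac12\sqrt n-2<f(n^2,n)\le(2+o(1))n.
\]
Korsky~\cite{Korsky} recently raised the lower bound to $n+n^{1-o(1)}$. His acknowledgements also report, without proof, a claimed bound of $n+\Omega(n(\log\log n/\log n)^2)$. He left open whether the excess over $n$ is linear. We show that it is.

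\begin{theorem}[Linear excess]\label{thm:main}
There is an absolute constant $c_0>0$ such that, for all sufficiently large $n$,
\[
 f(n^2,n)\ge(1+c_0)n.
\]
\end{theorem}

This locates the point at which the trivial bound stops being asymptotically sharp.

\begin{corollary}[Threshold]\label{cor:threshold}
Fix $\eps>0$ and let $k$ be sufficiently large. If $N\le(1-\eps)k^2$, then $f(N,k)\le(1+\eps)N/k$. If $N\ge k^2$, then $f(N,k)\ge(1+c_0/3)N/k$.
\end{corollary}

Korsky's argument needs about $(\log n)^{12}$ consecutive blocks with exactly one point each. A hitting set of size $n+o(n)$ need only have such runs of slowly growing length, which do not force an arithmetic progression. We use a short run as the start of an induction. We label most of the points near it by the integers in $[-L,L]$, so that congruences between points correspond to congruences between labels, and we let $L$ grow to $n/100$.

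The main task is to stop the errors in this labelling from accumulating. Missing labels are recovered by decoding a point from its residues. Residue classes on which the correspondence fails are repaired by Fourier analysis, which also lets us bring in new primes. Once $L$ is comparable with $n$, the congruences force the labelling to be affine, and too many points lie on one progression.

The local structure of runs and the final count are taken from~\cite{Korsky}. The decoding step is in the spirit of Chinese remainder codes~\cite{GRS}, and averaging exponential sums over common differences goes back to Roth~\cite{Roth}. Our fourth-moment estimate is a variant of Bonami's inequality~\cite{Bonami}, used as in the Friedgut--Kalai--Naor theorem~\cite{FKN}. See~\cite{BloomMaynard,GreenSawhney} for related inequalities at rational frequencies.

We do not compute $c_0$. Korsky's conjecture that $f(n^2,n)=(2-o(1))n$ remains open, and we do not improve his upper bound for primes.

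Section~\ref{sec:charts} defines the labellings, and Section~\ref{sec:random} constructs the random moduli used to test them. Sections~\ref{sec:filling} and~\ref{sec:fourier} contain the two correction steps, and Section~\ref{sec:lower} completes the proof. Logarithms are natural, $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$, and $p,\ell$ denote primes. We use the prime number theorem and Mertens' estimates freely.

\section{Runs and Charts}\label{sec:charts}

Suppose Theorem~\ref{thm:main} is false. Along some sequence $n\to\infty$ there are then hitting sets $A$ with $|A|=(1+\eta)n$ and $\eta\to0$. We call the elements of $A$ \emph{selected points}. All limits are taken along this sequence, and \emph{almost all} means all but a proportion $o(1)$. Auxiliary objects may depend arbitrarily on $n$, so our estimates are uniform in them. A statement with error $o(1)$ for each fixed $K$ remains true when $K\to\infty$ \emph{slowly}, and its error can then be made smaller than any prescribed positive function of $K$.

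Each block $[jn,(j+1)n)$ contains a selected point. Apply the Hardy--Littlewood maximal inequality to the numbers of further points in these blocks, and move the origin to a suitable multiple of $n$ in the middle third. Then $A$ meets every $n$-term progression in $[-n^2/4,n^2/4]$, and
\begin{equation}\label{eq:origin}
 |A\cap[-Rn,Rn)|\le(2+O(\eta))R\qquad(R\in\Z,\ 1\le R\le n/4).
\end{equation}
Choose integers $L_0\to\infty$ with $\eta L_0\to0$ and $L_0\le n/100$, and let $L$ be an integer with $L_0\le L\le n/100$. We repeatedly use two \emph{counting facts} about intervals in $[-10Ln,10Ln]$. An interval of length $kdn$ contains at least $k$ selected points from each class modulo $d$. An interval of length $xn$ contains $x+o(L)$ selected points.

The \emph{run} of a class modulo $d$ is the increasing list $a_1<a_2<\cdots$ of its selected points in $[-2Ln,2Ln]$.

\begin{lemma}[Regular runs]\label{lem:runs}
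Fix $K$, and let $L/K\le d\le L$. Almost all classes modulo $d$ have a \emph{regular} run, meaning that
\[
 a_j-a_k=(j-k+o(1))dn,\qquad
 a_j\equiv a_k\pmod{td}\iff t\mid j-k\quad(1\le t\le5L/d).
\]
\end{lemma}

\begin{proof}
Fix $t$. By the counting facts, a given interval of length $tdn$ contains exactly one selected point from almost every class modulo $td$. Let the interval range over a slowly refining net of positions. It follows that in almost every class modulo $td$, consecutive selected points differ by $(1-o(1))tdn$. Discard a class modulo $d$ if it has an exceptional subclass for some $t\le5K$ with $td\le5L$. In any other class, the successor of $a_j$ modulo $td$ must be $a_{j+t}$.
\end{proof}

Put
\[
 P=P(L)=(\log L)(\log\log L)^{10},
\]
and let $\M$ be the set of squarefree products of primes at most $P$. A \emph{chart of size $L$ and error $\eps$} consists of the following data:
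\begin{enumerate}
\item an injection $\psi$ from the primes at most $P$ to the primes, fixing those at most $P(L_0)$, and extended multiplicatively to $\M$;
\item for each $p\le P$, a partial matching between residues modulo $p$ and residues modulo $\psi(p)$;
\item a set $I\subset[-L,L]$ of \emph{indices} and an injection $\phi:I\to A$ with $|\phi(i)-in|\le\eps Ln$.
\end{enumerate}
Say that $a$ \emph{agrees with $i$ at $p$} if $a\bmod p$ is matched with $i\bmod\psi(p)$. Let $V(m)$ be the set of $i\in I$ for which $\phi(i)$ agrees with $i$ at every $p\mid m$. We require that
\[
 |V(m)|\ge2(1-\eps)L\qquad(m\in\M,\ m\le L).
\]
For $i,j\in V(m)$ we have
\begin{equation}\label{eq:correspond}
 \phi(i)\equiv\phi(j)\pmod m\iff i\equiv j\pmod{\psi(m)}.
\end{equation}
We allow $\psi(p)\ne p$ because the induction cannot distinguish nearby primes. Unless stated otherwise, $\eps$ is a sufficiently small fixed positive number.

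\begin{lemma}\label{lem:psi}
In a chart of error $\eps$, we have $\psi(m)=(1+O(\eps))m$ for all $m\in\M$ with $m\le L$. The image of $\psi$ contains every prime up to $\frac14\log L$, and all but $O(\log^{10}P)$ primes up to $P/2$.
\end{lemma}

\begin{proof}
By factoring $m$, we may assume $m\le\sqrt L$. By~\eqref{eq:correspond}, the number $N$ of classes modulo $\psi(m)$ meeting $V(m)$ equals the number of classes modulo $m$ meeting $\phi(V(m))$. The size of $V(m)$ gives $N=(1-O(\eps))\psi(m)$. Only $O(\eps L)$ selected points in $[-Ln,Ln]$ lie outside $\phi(V(m))$, so the counting facts give $N=(1-O(\eps))m$.

If the values $\psi(p)$ with $p\le x$ omit $k$ primes up to $x/2$, then $\prod_{p\le x}\psi(p)/p\ge2^k$. This product is less than $2$ for $x=\frac12\log L$, and is $\exp(O(P/\log L))$ for $x=P$.
\end{proof}

We measure the disagreements of a single index by
\[
 h(i)=\sum_{p\le P,\ i\notin V(p)}\theta_p,\qquad \theta_p=\frac1{100\log^{10}p}.
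\]
Form $\mathbf m$ by including each $p\le P$ independently with probability $\theta_p$. By Chebyshev's inequality and independence,
\begin{equation}\label{eq:bernoulli}
 \Pr(\mathbf m\le L^{1/50})=1-o(1),\qquad \Pr(i\in V(\mathbf m))\le\exp(-h(i)).
\end{equation}

Finally, $a$ \emph{decodes to} $i\in[-2L,2L]$ if it agrees with $i$ at more than $3/5$ of the primes in $(P/2,P]$. Two such values of $i$ would be congruent modulo a number $\exp(\Omega(P))>4L$, so there is at most one. If $h(i)\le1$, then $\phi(i)$ decodes to $i$.

\section{Random Moduli}\label{sec:random}

Fix a chart. Call an integer \emph{sparse} if, for every $y\ge100$, it is divisible by at most two thirds of the primes in $(y/2,y]$. We construct a random $v\in\M$ from three parameters: a sparse integer $m\le L$, a size $L^{1/4}\le S\le L$, and a number $Z\le P$ tending to infinity. Put
\[
 S_j=Z^{(5/4)^j},\qquad y_j=\min\{P,\log^4S_j\},\qquad
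 \PP_j=\{p\in(y_j/2,y_j]:p\nmid m\},
\]
and let $s$ be least with $S\le S_s$. Start with $v=1$. For $j=s,s-1,\ldots,1$, multiply $v$ by uniformly random unused primes of $\PP_j$ until $S/\psi(v)\le S_{j-1}$. Let $v_j$ be the product chosen at stage $j$. We call $v$ the \emph{random modulus for $(m,S,Z)$}.

Stage $j$ ends with $S_{j-1}/(2y_j)<S/\psi(v)\le S_{j-1}$. Hence
\begin{equation}\label{eq:size}
 \psi(v_j)\le S_{j-1}^{1/3},\qquad Z^{1-o(1)}\le S/\psi(v)\le Z.
\end{equation}
Stage $j$ uses $O(\log S_j/\log y_j)$ primes, and at least $\sqrt{\log S_j}$ if $j<s$. The whole process uses $O(y_j^{1/4})$ primes of $\PP_j$ if $y_j\le P/2$, and $O(\log L)$ otherwise. In either case this is $o(|\PP_j|)$, and $v$ is sparse. Conditionally on the earlier stages, a given prime is chosen at stage $j$ with probability at most $\pi_j=O(\log S_j/y_j)$. Summing geometric series gives
\begin{equation}\label{eq:inclusion}
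 \sum_j\pi_j\ll\log^{-3}Z,\qquad \sum_{p\mid v}\frac1p=o(1),\qquad
 \Pr(p\mid v)\ll p^{-3/4}+\frac{\log L}P\ll\theta_p.
\end{equation}

\begin{lemma}[Rational approximation]\label{lem:rational}
Let $\alpha\in\mathbb R$, $1\le R\le Z^{O(1)}$, and $X\ge R^2S/Z^{1/4}$. With probability $1-o(1)$, the following holds. If $\alpha\psi(v)$ is within $\psi(v)/X$ of a rational with reduced denominator $q\le R$, then $\alpha$ is within $1/X$ of a rational with reduced denominator $q$.
\end{lemma}

\begin{proof}
Condition on the stages before stage $j$, and put $D=\psi(v_s\cdots v_{j+1})$. Suppose $\alpha D\psi(v_j)$ is within $D\psi(v_j)/X$ of a reduced fraction $c/q$ with $q\le R$. Then $\alpha D$ is within $D/X$ of $\rho=c/(q\psi(v_j))$. Distinct rationals with denominators at most $RS_{j-1}^{1/3}$ differ by more than $2D/X$, because $S/D>S_{j-1}$. Thus only one $\rho$ is possible, and it is determined before stage $j$.

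Suppose its reduced denominator has $t$ prime factors in $\psi(\PP_j)$. If this denominator is not $q$, at least $\max\{1,t-\log_2R\}$ of those primes divide $\psi(v_j)$. By Markov's inequality, this has probability at most $\pi_j(1+\log_2R)$. These probabilities sum to $o(1)$. When none of these events occurs, we can remove $v_1,\ldots,v_s$ in turn without changing the denominator.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sampling}
Let $g$ be a bounded function on an interval $J$ of length $N\asymp S$. On average over $v$ and the classes modulo $\psi(v)$, the mean of $g$ on a class differs in absolute value from its mean on $J$ by $o(1)$.
\end{lemma}

\begin{proof}
Put $D=\psi(v)$, so $N/D\to\infty$. Fix $M$ and cut $J$ into $M^2$ nearly equal intervals. The conclusion is clear for functions constant on each of them, so assume $g$ has sum zero on each. Extend $g$ by zero. Then $\widehat g(\alpha)=\sum_xg(x)\ee(-\alpha x)$ is $O(N/M)$ for $\|\alpha\|\le M/N$, where $\|\cdot\|$ is distance to $\Z$. The sum over the class of $x\in J$ is $\sum_{|k|\le N/D}g(x+kD)$. By Parseval's identity, the mean square of the class means is
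\[
 \ll\frac1N\int_0^1|\widehat g(\alpha)|^2\min\Bigl\{1,\frac D{N\|\alpha D\|}\Bigr\}^2d\alpha.
\]
The range $\|\alpha\|\le M/N$ contributes $O(1/M)$. For every other $\alpha$, Lemma~\ref{lem:rational} with $R=1$ and $X=N/M$ gives $\|\alpha D\|>MD/N$ with probability $1-o(1)$. The expectation is therefore $O(1/M)+o(1)$, and $M$ is arbitrary.
\end{proof}

\begin{lemma}[Decoding]\label{lem:decoding}
Let $S=L/m'$, where $m'$ is an integer coprime to $\psi(p)$ for every $p\le P$ not dividing $m$. Fix integers $a,c$. With probability $1-o(1)$, the following holds for all $i\in[-2L,2L]$ with $i\equiv c\pmod{m'}$. If $a$ agrees with $i$ at every prime dividing $v$ and at two thirds of $\PP_0$, then $a$ decodes to $i$.
\end{lemma}

\begin{proof}
Call $i$ \emph{$j$-close} if $a$ agrees with $i$ at two thirds or more of $\PP_j$. The set $\PP_{s-1}$ contains almost all primes in $(P/2,P]$, so $a$ decodes to any $(s-1)$-close index. A counterexample is therefore $(j-1)$-close but not $j$-close for some $1\le j<s$.

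Condition on the stages before stage $j$, and put $D=\psi(v_s\cdots v_{j+1})$. Consider two $(j-1)$-close indices in the class $c$ that agree with $a$ at all primes already chosen. Their difference is divisible by $m'D$, and by $\psi(p)$ for at least $|\PP_{j-1}|/4$ unused primes $p\in\PP_{j-1}$. The product of these moduli exceeds $4S_jm'D\ge4L$, so the two indices coincide.

There is thus at most one candidate before stage $j$. If it is not $j$-close, it agrees with $a$ at all primes of $v_j$ with probability at most $(3/4)^{\sqrt{\log S_j}}$. The sum over $j$ is $o(1)$.
\end{proof}

\section{Filling a Chart}\label{sec:filling}

By~\eqref{eq:inclusion}, there is an absolute constant $0<\gamma<1$ such that $h(i)\le\gamma$ implies $\Pr(i\notin V(v))\le1/20$ for every random modulus $v$.

\begin{lemma}\label{lem:line}
A chart of error $\eps$ has a set $I_0\subset I$ of size $(2-O(\eps))L$ and an affine function $x(i)=(\lambda i+\lambda_0L)n$, with $\lambda-1,\lambda_0=O(\eps)$, such that
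\begin{equation}\label{eq:line}
 h(i)\le\gamma,\qquad \phi(i)=x(i)+o(Ln)\qquad(i\in I_0).
\end{equation}
For any such $I_0$ and $x$, and every sparse $m\in\M$ with $m\le\sqrt L$,
\begin{equation}\label{eq:slope}
 \lambda\psi(m)\le(1+o(1))m.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:bernoulli}, only $O(\eps L)$ indices have $h(i)>\gamma$. We discard them at the end.

\emph{Finding the line.} Let $v$ be the random modulus for $(1,L,Z)$, with $Z\to\infty$ slowly. Put $D=\psi(v)$ and $T=2L/D$. By~\eqref{eq:correspond}, the points $\phi(c+kD)$ with $c+kD\in V(v)$ lie on one run modulo $v$, and different classes $c$ give different runs. Suppose this run is regular, and write $\phi(c+kD)=a_{\sigma(k)}$. Lemmas~\ref{lem:runs} and~\ref{lem:psi} give
\[
 |\sigma(k)-\sigma(k')-(k-k')|\le C\eps T
\]
for an absolute $C$. Join $k$ to $k'$ if $t=|k-k'|$ is squarefree, coprime to $v$, and larger than $C\eps T$, and both indices lie in $V(v)\cap V(t)$. Since $\psi(t)=t$, the two points are then congruent modulo $tv$. Thus $t\mid\sigma(k)-\sigma(k')$, which forces $\sigma(k)-k=\sigma(k')-k'$.

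The conditions on $t$ leave each position at least $0.6T$ neighbors, since $6/\pi^2>0.6$. Membership in $V(v)\cap V(t)$ removes $O(\eps T^2)$ pairs on average over $c$. Hence in at least half the classes, the run is regular and all but $O(\eps T)$ positions have more than $0.55T$ neighbors. Any two such positions have a common neighbor, so their points lie within $o(Ln)$ of one affine function of the index.

Now fix $\rho>0$ and a finite $\rho$-net of pairs $(\lambda,\lambda_0)$. For each pair, apply Lemma~\ref{lem:sampling} to the indicator of $|\phi(i)-x(i)|\le3\rho Ln$. One of the classes just found samples all these indicators accurately, so one indicator has density $1-O(\eps)$ on $[-L,L]$. Letting $\rho\to0$ slowly proves~\eqref{eq:line}.

\emph{Bounding the slope.} Put $\delta(d)=\log(\psi(d)/d)$. Let $d\in\M$ satisfy $L/128\le d\le L$. There are $\gg L$ pairs $i,i+\psi(d)$ in $I_0\cap V(d)$, so one pair lies on a regular run modulo $d$. Its points differ by $(1+O(\eps))dn$ and are therefore consecutive. Hence
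\begin{equation}\label{eq:top}
 \delta(d)=-\log\lambda+o(1).
\end{equation}
It suffices to find such a $d$ with $\delta(d)\ge\delta(m)-o(1)$.

Grouping primes by the sign of $\delta$, Lemma~\ref{lem:psi} gives $\sum_{y/2<p\le y}|\delta(p)|\ll1+y/\log L$. For $2^7\le2^j\le P$, we may thus reserve a prime $t_j\in(2^{j-1},2^j]$ with $t_j\nmid m$ and $|\delta(t_j)|\ll2^{-j/2}$. Each $\delta(t_j)$ is $o(1)$, since $\psi$ fixes the primes up to $P(L_0)$.

Divide the other primes at most $P$ that do not divide $m$ into groups with products in $(L/(Pm),L/m]$, and one smaller group. The number of groups tends to infinity. Injectivity of $\psi$ gives $\sum_{p\le P}\delta(p)\ge0$, while $m$, the reserved primes and the smaller group contribute $O(1)$. Some group therefore has product $g$ with $\delta(g)\ge-o(1)$. Take $d=mg$, multiplied by a suitable $t_j$ if $mg<L/128$.
\end{proof}

\begin{lemma}[Completion]\label{lem:completion}
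Let $I_0$ and $x$ be as in Lemma~\ref{lem:line}. Let $m\le\sqrt L$ be sparse, and let $m'$ be an integer with $|m'/m-1|\le1/10$, coprime to $\psi(p)$ for every $p\le P$ not dividing $m$. Suppose $I_1\subset I_0$ satisfies
\[
 \phi(i)\equiv\phi(j)\pmod m\iff i\equiv j\pmod{m'}\qquad(i,j\in I_1).
\]
Let $J\subset[-L,L]$ be an interval with $|J|/L$ bounded away from zero. Call a class modulo $m'$ \emph{dense} if $I_1$ contains at least three quarters of its elements in $J$. Then, for all but $o(L)$ integers $|i|\le3L/2$ in dense classes, some selected point $a=x(i)+o(Ln)$ in the corresponding class modulo $m$ decodes to $i$.
\end{lemma}

\begin{proof}
Let $v$ be the random modulus for $(m,L/m',Z)$, with $Z\to\infty$ slowly. Put $d=mv$ and $D=m'\psi(v)$. Call a class modulo $D$ \emph{supported} if $I_1\cap V(v)$ contains at least $3/5$ of its elements in $J$. In a dense class, $I_1\cap V(v)$ has expected density at least $0.7$ on $J$. The expected proportion of supported subclasses is therefore at least $1/5$.

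Distinct supported classes correspond to distinct runs modulo $d$, so all but $o(D)$ of them have regular runs. Consider such a class $c$. It contains two consecutive elements that belong to $I_1\cap V(v)$. Since $\lambda D/d\in(0.8,1.2)$, their points are consecutive on the run, and $\lambda D=d+o(d/Z)$. We can therefore number the run so that
\[
 a_k=x(c+kD)+o(dn)\qquad(|c+kD|\le3L/2).
\]
In particular, $a_k=\phi(c+kD)$ whenever $c+kD\in I_1\cap V(v)$.

For $p\in\PP_0$ we have $\psi(p)=p$. By regularity, whether $a_k$ agrees with $c+kD$ at $p$ depends only on $k\bmod p$. The number of positions is much larger than $y_0^2$, so these events are asymptotically pairwise independent. The proportion of $\PP_0$ at which agreement fails thus has variance $o(1)$ as a function of $k$. This proportion is $o(1)$ at the positions from $I_1\cap V(v)$, since $h\le\gamma$ there, and those positions have positive density. Hence it is $o(1)$ at almost all positions.

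Each $a_k$ also agrees with $c+kD$ at every prime dividing $v$. Apply Lemma~\ref{lem:decoding} to each of the $O(L)$ selected points in $[-2Ln,2Ln]$, using the class modulo $m'$ that corresponds to its residue modulo $m$, if there is one. For a given $v$, a point is assigned to at most one index. The expected number of exceptions to the lemma in supported classes is therefore $o(L)$.

The set of exceptions does not depend on $v$. By Lemma~\ref{lem:sampling}, applied inside each dense class, supported classes contain on average at least one fifth of this set, up to an error $o(L)$. Hence it has size $o(L)$.
\end{proof}

Call a chart of error $\eps$ \emph{full} if it has these further properties:
\begin{enumerate}
\item[(i)] $|I|=2L-o(L)$, and $\phi(i)=in+o(Ln)$ on $I$.
\item[(ii)] For some integer $W\to\infty$, we have $\psi(p)=p$ and $V(p)=I$ for $p\le W$. Moreover, $\phi(i)\equiv\phi(j)\pmod t$ if and only if $i\equiv j\pmod t$, for all $i,j\in I$ and $t\mid(W!)^2$.
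\item[(iii)] $h(i)\le\eps$ on $I$.
\end{enumerate}
In a full chart we take $I_0=I$ and $x(i)=in$. Only $o(L)$ selected points in $[-Ln,Ln]$ lie outside $\phi(I)$, and each decodes to at most one index. So, for $|i|\le L$, Lemma~\ref{lem:completion} holds with $a=\phi(i)$.

\begin{lemma}[Filling]\label{lem:filling}
If there is a chart of size $L$ and error $\eps$, there is a full chart of size $L$ and error $O(\eps)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:completion} with $m=m'=1$, $I_1=I_0$ and $J=[-L,L]$. Keep $\phi$ on $I_0$, and extend it to almost all $|i|\le3L/2$ by choosing a point near $x(i)$ that decodes to $i$. These points are distinct, so the counting facts give $\lambda\ge1-o(1)$. By~\eqref{eq:slope}, $\lambda=1+o(1)$. The new $\phi$ therefore uses all but $o(L)$ selected points in its range. As above, the points supplied by Lemma~\ref{lem:completion} equal $\phi(i)$ with $o(L)$ exceptions.

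\emph{Bounded moduli.} Fix $t$. In the proof of Lemma~\ref{lem:completion}, a positive proportion of the classes modulo $\psi(v)$ now satisfy $\phi(c+k\psi(v))=a_k$ for almost all $k$, on a regular run. Both $v$ and $\psi(v)$ are coprime to $t$. On almost all of such a class, $\phi(i)\bmod t$ is therefore obtained from $i\bmod t$ by a permutation respecting congruence modulo each divisor of $t$. There are boundedly many such permutations, so Lemma~\ref{lem:sampling} shows that one works for almost all indices. Take $t=(W!)^2$ with $W\to\infty$ slowly. Discard the exceptions and redefine the matchings for $p\le W$ accordingly. This gives~(ii).

\emph{The weight $h$.} Form $\mathbf m$ as in~\eqref{eq:bernoulli}, using only primes above $W$. With probability $1-o(1)$, it is sparse and at most $L^{1/50}$. In that case, let $u_{\mathbf m}$ be the indicator of the classes modulo $\psi(\mathbf m)$ that are dense for $I_1=I_0\cap V(\mathbf m)$ and $J=[-L,L]$. Otherwise put $u_{\mathbf m}=0$. The function $\bar u=\E u_{\mathbf m}$ has mean $1-O(\eps)$.

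Regard these as functions modulo $\prod_{p\le P}\psi(p)$. A nontrivial character is defined modulo $\psi(\mathbf m)$ with probability at most $\max_{p>W}\theta_p=o(1)$. By Cauchy--Schwarz and Parseval, $\bar u$ has variance $o(1)$. The same holds on $[-3L/2,3L/2]$, because any two $u_{\mathbf m}$ have a common period $O(L^{1/25})$. Lemma~\ref{lem:completion} now gives, for almost all $i$,
\[
 \exp(-h(i))\ge\Pr(i\in V(\mathbf m))\ge\bar u(i)-o(1)\ge1-O(\eps).
\]

Discard the exceptions. Translate the indices and matchings by $\lfloor\lambda_0L\rfloor$, and keep the indices in $[-L,L]$. This gives (i) and (iii), and each $V(m)$ has lost only $O(\eps L)$ elements.
\end{proof}

\section{Residue Classes are Locally Affine}\label{sec:fourier}

We next show that the indices of the points in one class modulo $p$ are locally close to a residue class. The proof uses no matching at $p$, so it serves both to repair a matching and to create one.

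For a function $g$ on $\Z/M\Z$, let $g_q$ be the part of its Fourier expansion whose frequencies have reduced denominator $q$. Norms in the next lemma are taken with respect to uniform probability measure.

\begin{lemma}[Fourth moment]\label{lem:fourth}
Suppose every prime factor of $M$ is at least $576$. If $g$ maps $\Z/M\Z$ to a real Hilbert space, then
\[
 \|g\|_4^2\le\frac34\sum_{q\mid M}\omega_q+\frac14\max_{q\mid M}\omega_q,
 \qquad \omega_q=\sqrt q\,\|g_q\|_2^2\prod_{\ell\mid q}(1+8\ell^{-1/2}).
\]
\end{lemma}

\begin{proof}
We induct on $M$, the case $M=1$ being trivial. Let $\ell^k$ exactly divide $M$, with $k\ge1$. Write $g=g'+g''$, where $g'=\sum_{q\mid M/\ell}g_q$. Use coordinates $y\bmod\ell^k$ and $z\bmod M/\ell^k$, and put
\[
 R(z)=(\E_y|g''|^2)^{1/2},\qquad a=\|g'\|_4,\qquad b=\ell^{k/4}\|R\|_4.
\]
Pointwise, $|g''|\le\ell^{k/2}R$ and $|g'|\le\ell^{(k-1)/4}(\E_y|g'|^4)^{1/4}$. In the expansion of $|g'+g''|^4$, the term linear in $g''$ has mean zero. H\"older's inequality gives
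\[
 \|g\|_4^4\le a^4+6\ell^{-1/2}a^2b^2+4\ell^{-1/4}ab^3+b^4.
\]
Put $s=a^2$ and $t=(1+8\ell^{-1/2})b^2$. Since $4\ell^{-1/4}ab^3\le\frac14a^2b^2+16\ell^{-1/2}b^4$,
\[
 \|g\|_4^4\le s^2+\tfrac12st+t^2\le\bigl(\max\{s,t\}+\tfrac34\min\{s,t\}\bigr)^2.
\]
Apply the induction hypothesis to $g'$, and to $z\mapsto g''(\cdot,z)$ as a Hilbert-valued function. It bounds $s$ and $t$ by the stated expression, restricted to $\ell^k\nmid q$ and $\ell^k\mid q$ respectively. Use that bound for the larger of $s,t$, and bound the smaller by its full sum of $\omega_q$.
\end{proof}

Fix a full chart, a prime $W<p\le P+1$, a residue $r$ modulo $p$, and a set $Y\subset I$ with $\phi(Y)\subset r+p\Z$. Call $b\in\M$ \emph{$\beta$-good} if the following hold:
\begin{enumerate}
\item $b\le L^{1/10}$, the integer $pb$ is sparse, every prime factor of $b$ exceeds $p$, and $Y\subset V(b)$.
\item All but at most $\beta b$ of the classes modulo $pb$ inside $r+p\Z$ contain at most $\beta L/(pb)$ selected points of $[-Ln,Ln]\setminus\phi(Y)$.
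\end{enumerate}

\begin{lemma}[Local rigidity]\label{lem:rigidity}
For every $\kappa>0$ there are $\beta>0$ and $K$ with the following property. Suppose the full chart has error at most $\beta$, that $|Y|\le2(1+\beta)L/p$, and that there are coprime $b_1,b_2$ for which $b_1$, $b_2$ and $b_1b_2$ are $\beta$-good. Put $H=\lfloor L/K^2\rfloor$. For all but a proportion $\kappa$ of the intervals $J\subset[-L,L]$ of length $H$, there is a residue class $\Pi$ of some modulus $q$ such that
\[
 |q-p|\le\kappa p,\qquad |(Y\mathbin\triangle\Pi)\cap J|\le\kappa H/p.
\]
\end{lemma}

\begin{proof}
Choose $\tau$ small in terms of $\kappa$, then $K$ large in terms of $\tau$, then $\beta$ small in terms of $K$. The counting facts modulo $pb_1$ bound $|Y\cap J|$ from below for every interval $J\subset[-L,L]$. Applying this also to the complement of $J$, and using the bound on $|Y|$, gives
\begin{equation}\label{eq:intervals}
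 |Y\cap J|=(|J|+O(\beta L))/p.
\end{equation}

\emph{Choosing a difference.} Let $b\in\{b_1,b_2,b_1b_2\}$. Either put $w=1$, or form $w$ by including each prime $\ell\le\log^3p$ independently with probability $\ell^{-1/2}$. Given $w$, put $S=L/(Kp^2\psi(b)w)$ and let $v$ be the random modulus for $(pb,S,p^\tau)$. Choose $u$ uniformly from the integers in $(U,2U]$, and define $D$ and $T$, where
\[
 U=pS/\psi(v)=p^{1+\tau-o(1)},\qquad D=\psi(b)w\psi(v)u,\qquad T=\frac{2L}{pD}\in[K,2K).
\]
With probability $1-O(\tau)$, the following hold:
\begin{enumerate}
\item Every prime factor of $u$ is at most $p/3$ and lies in the image of $\psi$.
\item No proper prime power above $W$ divides $u$, and no prime above $W$ divides both $u$ and $w\psi(v)$.
\item The part of $u$ composed of primes at most $p^{\tau^2}$ is at most $p^{\tau/2}$.
\end{enumerate}
The first two follow from union bounds, Lemma~\ref{lem:psi} and~\eqref{eq:inclusion}. The third follows from Markov's inequality, since the logarithm of that part has mean $O(\tau^2\log p)$. Let $\Lambda$ be the set of prime factors of $u$ above $p^{\tau^2}$, so $|\Lambda|\le2/\tau^2$.

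The prime factors of $\psi(v)$ exceed $\log^3p$, and those of $w$ lie in the image of $\psi$. We can therefore write $D=t\psi(m)$, where $t\mid(W!)^2$, the integer $m\in\M$ has no prime factor at most $W$, and $b\mid m$ but $p\nmid m$. A prime $\ell$ divides $m/b$ with probability $O(\theta_\ell)$. Since $h\le\beta$, we may also assume $|Y\setminus V(m)|\le\sqrt\beta L/p$, at a further cost $O(\sqrt\beta)$ in probability. Fix such a choice.

Let $D'=D$, or $D'=D/\ell$ with $\ell\in\Lambda$. We claim that every interval $J\subset[-L,L]$ of length $kpD'\le pD$, with $k$ a positive integer, satisfies
\begin{equation}\label{eq:flat}
 \sum_{c\bmod D'}\bigl||Y\cap J\cap(c+D'\Z)|-k\bigr|\ll\sqrt\beta L/p.
\end{equation}
On $V(m)$, congruence of indices modulo $D'$ is equivalent to congruence of points modulo some $d=(1+O(\beta))D'$, where $b\mid d$ and $p\nmid d$. Take an interval of length $kpdn$ in $[-Ln,Ln]$ whose endpoints are within $O(\beta Ln)$ of those of the dilated interval $nJ$. In it, choose $k$ selected points from each class modulo $pd$ inside $r+p\Z$. By goodness of $b$ and~\eqref{eq:intervals}, all but $O(\sqrt\beta L/p)$ of them have indices in $Y\cap V(m)\cap J$. At most $k$ of these indices lie in any class modulo $D'$. As $|Y\cap J|=kD'+O(\beta L/p)$, the claim follows.

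\emph{A lower bound for Fourier mass.} For $c\bmod D$ and $|\xi|\le\tau$, put
\[
 F(c,\xi)=\sum_{y\in Y\cap(c+D\Z)}\ee\Bigl(-\frac{(1+\xi)y}{pD}\Bigr),
 \qquad \|F(c)\|^2=\int_{-\tau}^{\tau}|F(c,\xi)|^2d\xi.
\]
Apply~\eqref{eq:flat} with $D'=D$ and $k=1$ to $O(K^3)$ intervals whose positions form a $pD/K^2$-net. For all but a proportion $O(K^4\sqrt\beta)$ of the classes $c$, the set $Y\cap(c+D\Z)$ has $T+O(1)$ elements, with gaps $(1+O(K^{-2}))pD$. For these classes,
\[
 |F(c,\xi)|=\Bigl|\sum_{0\le k<T}\ee(k\xi)\Bigr|+O(1).
\]
The square of the sum has integral $T+O(1/\tau)$ over $[-\tau,\tau]$. Hence $\E_c\|F(c)\|\ge(1-\tau)\sqrt T$.

For $\ell\in\Lambda$, let $E_\ell$ average over the $\ell$ values of $c$ with a given residue modulo $D/\ell$. Cut $[-L,L]$ into $O(K^2)$ intervals of length $\lfloor\ell/K\rfloor pD/\ell$ and one shorter interval. The exponential varies by $O(1/K)$ on each. By~\eqref{eq:flat}, replacing $E_\ell F(c,\xi)$ with
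\[
 \frac1{pD}\int_{-L}^L\ee\Bigl(-\frac{(1+\xi)y}{pD}\Bigr)dy=O(1)
\]
causes an error whose supremum over $\xi$ has mean $O(1+K^3\sqrt\beta)$ over $c$. Thus $\E_c\|E_\ell F(c)\|=O(1)$. The $E_\ell$ are commuting contractions, so $F'=\prod_{\ell\in\Lambda}(1-E_\ell)F$ satisfies
\[
 \E_c\|F'(c)\|\ge(1-\tau)\sqrt T-O(2^{|\Lambda|})\ge(1-2\tau)\sqrt T.
\]

The Fourier transform of $F(\cdot,\xi)$ at $j\bmod D$ is $\widehat{1_Y}\bigl((j+(1+\xi)/p)/D\bigr)$. Passing to $F'$ keeps exactly the $j$ divisible by no prime in $\Lambda$, and these have $\gcd(j,u)\le p^{\tau/2}$. Let $\nu$ be the probability measure $|\widehat{1_Y}(\alpha)|^2d\alpha/|Y|$ on $[0,1)$. By Parseval's identity modulo $D$, the set of $\alpha$ for which some integer $j$ satisfies
\begin{equation}\label{eq:window}
 \Bigl|\alpha D-j-\frac1p\Bigr|\le\frac\tau p,\qquad \gcd(j,u)\le p^{\tau/2},
\end{equation}
has $\nu$-measure at least $(1-2\tau)^2DT/(p|Y|)\ge(1-O(\tau))/p$.

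\emph{Locating the frequencies.} Fix $\alpha,w,v$, and put $\zeta=\alpha\psi(b)w\psi(v)$. Let $N$ count the $u\in(U,2U]$ for which~\eqref{eq:window} is soluble. We have shown that $pN/U$ has mean at least $1-O(\tau)$ when $\alpha$ has law $\nu$.

Suppose $N\ge U/(2p)$. The corresponding lattice points $(u,j)$ lie in a parallelogram of area $2\tau U/p$. They are collinear, since otherwise their convex hull would have area at least $(N-2)/2$. Let $(q,c)$ be the primitive direction of their line, with $q>0$. Comparing the extreme points gives
\[
 (N-1)q\le U,\qquad |q\zeta-c|\le5\tau/U.
\]
For any of these points, the integer $uc-jq=q(\zeta u-j)-u(q\zeta-c)$ is nonzero. Indeed, otherwise $\gcd(j,u)=u/q\ge N-1>p^{\tau/2}$. It follows that $q\ge(1-11\tau)p$, and so $pN/U\le1+O(\tau)$ in all cases.

Consequently $pN/U\ge1-\sqrt\tau$ with probability $1-O(\sqrt\tau)$. In that event, $q=(1+O(\sqrt\tau))p$ and $|\zeta-c/q|\le1/(pU)$. Apply Lemma~\ref{lem:rational} to $\alpha\psi(b)w$, with $R=2p$ and $X=p^2S$. With probability $1-O(\sqrt\tau)$, the frequency $\alpha$ is within $K/L$ of a rational whose reduced denominator $q_\alpha\le L^{1/5}$ satisfies
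\[
 \frac{q_\alpha}{\gcd(q_\alpha,\psi(b)w)}=(1+O(\sqrt\tau))p.
\]
This rational is determined by $\alpha$ alone. Take $w=1$ and compare the three values of $b$. Both $\gcd(q_\alpha,\psi(b_1))$ and $\gcd(q_\alpha,\psi(b_2))$ must equal $1$, so $q_\alpha=(1+O(\sqrt\tau))p$. Taking $w$ random then shows that $\gcd(q_\alpha,w)=1$ with probability $1-O(\sqrt\tau)$. Prime factors above $\log^3p$ contribute $o(1)$ to $\sum_{\ell\mid q_\alpha}\ell^{-1/2}$. Thus all but $O(\tau^{1/4})$ of the mass of $\nu$ lies within $K/L$ of the set $\mathcal R$ of reduced fractions modulo $1$ whose denominators satisfy
\begin{equation}\label{eq:denominators}
 |q-p|\le\tau^{1/4}p,\qquad \sum_{\ell\mid q}\ell^{-1/2}\le\tau^{1/4}.
\end{equation}

\emph{One denominator dominates.} For an interval $J\subset\Z$ of length $H$, put
\[
 c_J(\rho)=\E_{y\in J}1_Y(y)\ee(-\rho y),\qquad
 \sigma_J^2=\sum_{\rho\in\mathcal R}|c_J(\rho)|^2,\qquad \mu_J=|Y\cap J|/H.
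\]
Since $HK/L\le1/K$, Parseval's identity gives $\sum_J\sigma_J^2\ge(1-O(\tau^{1/4}))|Y|$. As $H$ exceeds every fixed power of $p$, products of at most four of these characters have the same mean on $J$ as over a common period, up to $p^{O(1)}/H$. In particular $\sigma_J^2\le(1+o(1))\mu_J$, while $\sum_J\mu_J=|Y|$. Put $\tau_1=\tau^{1/8}$. By~\eqref{eq:intervals}, for all but a proportion $O(\tau_1)$ of the $J\subset[-L,L]$, both $\sigma_J^2$ and $\mu_J$ equal $(1+O(\tau_1))/p$.

For such a $J$, the real function $g(y)=\sum_{\rho\in\mathcal R}c_J(\rho)\ee(\rho y)$ has $\E_J1_Yg=\sigma_J^2$. By H\"older's inequality, $\E_Jg^4\ge\sigma_J^8/\mu_J^3$. Hence $\|g\|_4^2\ge(1-O(\tau_1))\sqrt p\,\sigma_J^2$ over a common period. Lemma~\ref{lem:fourth} and~\eqref{eq:denominators} now give a $q$ with $\|g_q\|_2^2\ge(1-O(\tau_1))/p$.

The densities of $Y$ in the classes modulo $q$ on $J$ thus have mean square at least $(1-O(\tau_1))/p$, and mean $(1+O(\tau_1))/p$. One of them is at least $1-O(\tau_1)$. Its class is the required $\Pi$.
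\end{proof}

\section{The Lower Bound}\label{sec:lower}

We first combine the two correction steps to remove the error from a chart. We then use the room gained to enlarge it.

\begin{lemma}[Repair]\label{lem:repair}
There is an absolute constant $\eps_0>0$ such that, if there is a chart of size $L$ and error $\eps_0$, then there is a full chart of size $L$ and error $o(1)$.
\end{lemma}

\begin{proof}
Fix a small $\kappa$, and take $\beta,K,H$ from Lemma~\ref{lem:rigidity}. Consider a full chart whose error $\eps$ is fixed and small in terms of $\beta$. We will change its matchings to obtain error $O(\eps_1)$, where
\[
 \eps_1=\kappa\eps+\eps^2/\beta^2.
\]
For suitable absolute $\kappa$ and $\eps_0$, Lemma~\ref{lem:filling} followed by this step halves any fixed error at most $\eps_0$. Repeating a slowly growing number of times, and filling once more, proves the lemma.

For $p>W$, the new matching pairs $r\bmod p$ with $c\bmod\psi(p)$ when $c$ is the only class in which more than half the integers $i\in[-L,L]$ have $\phi(i)\equiv r\pmod p$. Every $m\in\M$ with $m\le L$ is a product of primes at most $W$ and $O(1)$ sparse integers at most $L^{1/10}$; to get sparse factors, take alternate primes. It therefore suffices to bound the new error for one sparse $m\le L^{1/10}$ with all prime factors above $W$. Below, $p$ ranges over the primes dividing $m$.

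\emph{Errors lie in a few classes.} Let $g$ be the function modulo $\psi(m)$ recording the density of $[-L,L]\setminus V(m)$ in each class. Its component $g_{\psi(p)}$, which we abbreviate to $g^{(p)}$, is its conditional mean modulo $\psi(p)$ minus $\E g$. Let $C_p$ be the set of classes where $g^{(p)}>1/10$. By orthogonality,
\begin{equation}\label{eq:levelone}
 \sum_p\frac{|C_p|}{\psi(p)}\le100\sum_p\E(g^{(p)})^2\le100\,\E g\ll\eps.
\end{equation}
Only $O(\eps^2L)$ indices lie in two or more of the sets $C_p$. We claim that almost every other index belongs to $V(p)$ for all $p$ with $i\notin C_p$.

Form $m_1$ by including each $p$ independently with a small fixed probability $\rho$. The conditional mean of $g$ modulo $\psi(m_1)$ is $\E g+\sum_{p\mid m_1}g^{(p)}+g^*$, where $g^*$ collects the components involving at least two primes. With sums over distinct $p,p'\mid m_1$, orthogonality and independence show that each of
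\[
 (g^*)^2,\qquad \sum_{p\ne p'}(g^{(p)}g^{(p')})^2,\qquad
 \Bigl(\sum_{p\ne p'}g^{(p)}g^{(p')}\Bigr)^2
\]
has mean $O(\rho^2)$ over $(m_1,i)$. Outside an event of probability $O(\rho^2)$, all three are below $10^{-8}$. Suppose also that $i\notin C_p$ for all $p\mid m_1$. Then $\Sigma=\sum_{p\mid m_1}(g^{(p)})^2$ satisfies $\Sigma^2\le\Sigma/100+10^{-8}$, so $|\sum_{p\mid m_1}g^{(p)}|<0.11$. The conditional mean of $g$ is then less than $1/4$. By Lemma~\ref{lem:completion} with $I_1=V(m_1)$, we get $i\in V(m_1)$, apart from a further event of probability $o(1)$.

For a counterexample to the claim, with probability at least $\rho(1-\rho)$ the integer $m_1$ contains a prime witnessing the failure and no prime with $i\in C_p$. Counterexamples therefore have density $O(\rho)+o(1)$. Since $\rho$ is arbitrary, the claim follows.

Every class outside $C_p$ is matched, since it meets $V(m)$. Let $B_p$ consist of the residues modulo $p$ not matched with these classes. Then
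\[
 \prod_p\Bigl(1-\frac{|B_p|}p\Bigr)=\frac{\psi(m)}m\prod_p\Bigl(1-\frac{|C_p|}{\psi(p)}\Bigr)=1-O(\eps).
\]
Give each pair $(p,r)$ with $r\in B_p$ the \emph{weight} $1/p$. The total weight is $O(\eps)$.

Suppose $N$ classes modulo $m$ avoid every $B_p$. By the counting facts, they contain at most $2LN/m+o(L)$ points of $\phi(I)$. By the claim, $2LN/\psi(m)-o(L)$ of these come from indices avoiding every $C_p$. By~\eqref{eq:slope}, only $o(L)$ others remain. We thus obtain $G\subset I$ of size $(2-O(\eps^2))L$ with the following properties. For $i\in G$, we have $i\in C_p$ if and only if $\phi(i)\in B_p$. This happens for at most one $p$, and $i\in V(p')$ for every other $p'\mid m$.

\emph{Applying local rigidity.} For $r\in B_p$, put $Y_{p,r}=\{i\in G:\phi(i)\equiv r\pmod p\}$. Then $Y_{p,r}\subset V(m/p)$. Different sets $\phi(Y_{p,r})$ occupy disjoint collections of classes modulo $m$, of size at most $m/p$. For any interval $J\subset[-L,L]$, the counting facts therefore give
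\begin{equation}\label{eq:overfull}
 \sum_{(p,r)}\max\{0,|Y_{p,r}\cap J|-|J|/p\}=o(L).
\end{equation}

Fix $m_1\mid m$. For $p\mid m_1$, let $b$ be the product of the prime factors of $m_1$ above $p$. Consider the classes modulo $pb$ that equal $r$ modulo $p$ and avoid $B_{p'}$ for every $p'\mid b$. They are all but a proportion $O(\eps)\le\beta/2$ of the subclasses of $r$, and they are disjoint for different pairs $(p,r)$. If $b$ is not $\beta$-good for $Y_{p,r}$, they contain at least $\beta^2L/(2p)$ selected points of $[-Ln,Ln]\setminus\phi(G)$. There are $O(\eps^2L)$ such points, so these pairs have weight $O(\eps^2/\beta^2)$.

Use this for $m_1=m$ and for a uniformly random divisor $m_1$. Let $m_{>p}$ be the product of the prime factors of $m$ above $p$. Outside weight $O(\eps^2/\beta^2)$, both $m_{>p}$ and more than half of its divisors are $\beta$-good. Two of these divisors are complementary. Together with~\eqref{eq:overfull}, this verifies the hypotheses of Lemma~\ref{lem:rigidity} outside weight $O(\eps^2/\beta^2)$. By averaging, there is one interval $J$ of length $H$ on which its conclusion holds for all pairs outside weight $O(\eps_1)$.

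For such a pair, the class $\Pi$ has modulus $\psi(p)$. Otherwise its modulus would be coprime to the prime $\psi(p)$, and only a proportion $O(\eps)$ of $\Pi\cap J$ could lie in $C_p$, which contains $Y_{p,r}$. So $\Pi\in C_p$. Different residues $r$ give different classes, since each occupies more than half of its class on $J$.

\emph{The new matchings.} Form temporary matchings by keeping the old pairs outside $C_p$ and adding these pairs $(r,\Pi)$. By~\eqref{eq:overfull}, all but $O(\eps_1H)$ indices in $J$ agree with their points at every $p\mid m$ under the temporary matchings. Apply Lemma~\ref{lem:completion} to the original chart, with these indices as $I_1$ and $m'=\psi(m)$. All but a proportion $O(\eps_1)$ of the classes are dense. The same agreement therefore holds for all but $O(\eps_1L)$ indices in $[-L,L]$.

Apply the argument for~\eqref{eq:levelone} to this exceptional set. Outside classes of total density $O(\eps_1)$, summed over $p$, the majority residue on a class modulo $\psi(p)$ is its temporary partner. Each exceptional class can spoil uniqueness for at most one other class. The new matchings thus have error $O(\eps_1)$ for $m$.
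\end{proof}

\begin{lemma}[Extension]\label{lem:extension}
If $L+1\le n/100$ and there is a full chart of size $L$ and error $o(1)$, then there is a chart of size $L+1$ and error $\eps_0$.
\end{lemma}

\begin{proof}
There is at most one prime $p$ in $(P(L),P(L+1)]$. If there is none, the same chart works. Otherwise it suffices to define $\psi(p)$ and a matching with $|V(p)|\ge(2-O(\kappa))L$, for an arbitrarily small fixed $\kappa$.

Put $Y_r=\{i\in I:\phi(i)\equiv r\pmod p\}$. By the counting facts, Lemma~\ref{lem:rigidity} applies to almost every $r$, with $b_1=b_2=1$. Choose an interval $J$ on which it gives classes $\Pi_r$, of moduli $q_r$, for $(1-O(\kappa))p$ residues $r$.

\emph{The moduli are prime.} Given $m\in\M$ with $m\le L$, we claim that only $o(p)$ of the $q_r$ share a factor with $\psi(m)$. For almost every $r$, only $o(L/p)$ selected points of $r+p\Z$ in $[-Ln,Ln]$ lie outside $\phi(V(m))$. Suppose that $\psi(\ell)\mid q_r$ for such an $r$ and some $\ell\mid m$. Shorten $nJ$ by $o(Ln)$ at each end. All but $(\kappa+o(1))H/p$ of its selected points in $r+p\Z$ then lie in one class modulo $\ell$. By the counting facts, the other classes contain at least $(1/2-o(1))H/p$ of them. This contradiction proves the claim.

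Take $m=\prod_{\ell\le P^{2/3}}\ell$. By Lemma~\ref{lem:psi}, every prime up to $\sqrt{2p}$ divides $\psi(m)$. After discarding $o(p)$ residues, every $q_r$ is therefore prime.

\emph{Most moduli coincide.} The classes $\Pi_r$ are distinct. Let $\mu_q=|\{r:q_r=q\}|/q$, and let $\sigma_1,\sigma_2,\sigma_3$ be the first three elementary symmetric functions of the $\mu_q$. Then $\sigma_1=1+O(\kappa)$. Since the $Y_r$ are disjoint, the $\Pi_r$ cover a proportion $1-O(\kappa)$ of $J$. The Chinese remainder theorem and Bonferroni's inequality give
\[
 1-O(\kappa)\le\sigma_1-\sigma_2+\sigma_3\le\sigma_1-(1-\sigma_1/3)\sigma_2.
\]
Thus $\sigma_2=O(\kappa)$, and some $q$ has $\mu_q\ge(\sigma_1^2-2\sigma_2)/\sigma_1=1-O(\kappa)$. By the claim, $q$ is not in the image of $\psi$.

Set $\psi(p)=q$, and match $r$ with $\Pi_r$ whenever $q_r=q$. Apply Lemma~\ref{lem:completion} with $m=p$, $m'=q$, and $I_1$ the union of these sets $Y_r\cap\Pi_r$. It gives $|V(p)|\ge(2-O(\kappa))L$.
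\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Growing the chart.} By~\eqref{eq:origin}, each block $[in,(i+1)n)$ with $-L_0\le i<L_0$ contains exactly one selected point. Call it $\phi(i)$. Any $p$ consecutive blocks contain a selected point from every class modulo $p$, so $\phi(i)\equiv\phi(j)\pmod p$ if and only if $i\equiv j\pmod p$. With $\psi$ the identity, this is a chart of size $L_0$ and error $\eps_0$.

For large $n$, charts of error $\eps_0$ now exist at every size from $L_0$ to $\lfloor n/100\rfloor$. Otherwise, apply Lemmas~\ref{lem:repair} and~\ref{lem:extension} along a subsequence, just before the first size that fails. Hence there is a full chart of size $L=\lfloor n/100\rfloor$ and error $o(1)$.

\emph{The chart is affine.} Write $\Delta_s\phi(i)=\phi(i+s)-\phi(i)$. We use the following consequence of Lemma~\ref{lem:sampling}. A function that is constant on almost every class modulo $\psi(v)$, for every outcome $v$, is constant on almost all of its interval. Indeed, otherwise some set of its values would occur with density bounded away from $0$ and $1$.

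Fix $K$ and a sparse $d\in\M\cap[L/K,L]$. Let $v$ be the random modulus for $(d,L,Z)$, with $Z\to\infty$ slowly. When its four indices lie in $V(d)\cap V(v)$, the integer $\Delta_{\psi(d)}\Delta_{\psi(v)}\phi(i)$ is divisible by $dv\gg n^2/(KZ)$. It is also $o(n^2/Z)$, because $\phi(i)=in+o(Ln)$. It therefore vanishes. Only $o(L/Z)$ indices lie outside $V(d)\cap V(v)$, so $\Delta_{\psi(d)}\phi$ is constant on almost every class modulo $\psi(v)$. Hence it is constant outside $o(L)$ indices.

Now let $d$ itself be the random modulus for $(1,L,Z)$, with $Z\to\infty$ sufficiently slowly. For every outcome, $\phi$ is affine on almost every class modulo $\psi(d)$, with a common slope. Thus $\Delta_s\phi$ is constant on almost every such class, for each $1\le s\le L$. It follows that $\Delta_s\phi$ equals an integer $e_s$ outside $o(L)$ indices of $[-L,L-s]$, uniformly in $s$. Comparing at a common index gives $e_{s+1}=e_s+e_1$, so $e_s=se$ with $e=e_1$. By averaging, some $i\le0$ satisfies
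\[
 \phi(i+s)=\phi(i)+se\qquad\text{for almost all }1\le s\le L.
\]

\emph{Counting the selected points.} We have found $L-o(L)$ selected points on one progression, of difference $e=(1+o(1))n$. Their interval contains only $o(L)$ other selected points. Two consecutive terms are therefore consecutive in $A$, which forces $e\le n$. Every class modulo $e$ then contains an $n$-term progression in the original interval of length $n^2$, so each of the other $e-1$ classes meets $A$. Hence
\[
 |A|\ge L-o(L)+e-1=(1.01-o(1))n,
\]
contradicting $|A|=(1+o(1))n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The first statement is the standard prime construction; see~\cite{Korsky}. Let $q$ be the largest prime at most $k$. If $N\le(1-\eps)k^2$, every possible difference is less than $q$. Every class modulo $q$ is then a hitting set, so $f(N,k)\le N/q\le(1+\eps)N/k$.

If $N\ge k^2$, take $a=\lfloor N/k^2\rfloor$ disjoint intervals of length $k^2$, and cut the remainder into blocks of length $k$. Theorem~\ref{thm:main} gives $f(N,k)\ge N/k+c_0ak-1\ge(1+c_0/3)N/k$.
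\end{proof}

\end{document}
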